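\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\rot}{\mathop{\rm rot}\nolimits}
\newcommand{\meas}{\mathop{\rm meas}\nolimits}
\newcommand{\Fl}{\mathop{\rm Fl}\nolimits}
\newcommand{\Err}{\mathop{\rm Err}\nolimits}
\newcommand{\slk}{\mathop{\rm sl}\nolimits}
\newcommand{\tb}{\mathop{\rm tb}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\es}{{\mathbb S}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\CPb}{\overline{{\mathbb C}{\mathbb P}}{}^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
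\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Knot cobordism and the 3D Euler equation:\\ non-mixing in $W^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on any closed oriented Riemannian $3$-manifold other than the
sphere, the Euler flow is non-mixing in the $W^{1,1}$ topology, for every value
of the helicity and every positive value of the energy. The result holds even in
the $L^2$ topology refined by a single number, the total vorticity
$\int|\rot u|$. It is also local: in this topology, and in $W^{1,p}$ with
$1<p<3/2$, each non-empty open set contains infinitely many open sets no two of
which are visited by the same solution. The sphere is a true exception for
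Kelvin's theorem: there, for $p<3/2$, any two non-empty $W^{1,p}$-open subsets of
a level of energy and helicity contain isovortical fields. The proofs use an
integral of motion which measures how far the vortex lines are from fitting into
a ball. We bound it from below, stably under rough perturbations, by applying the
slice--Bennequin inequality to two finite covers of the manifold.
\end{abstract}

\section{Introduction}\label{s1}

The vortex lines of an ideal fluid keep their topology, and this prevents the
fluid from exploring all the states of a given energy and helicity. The published
proofs of this fact need uniform control of the vorticity. In this paper we show
that the obstruction is still present when the vorticity is controlled only in
the mean, unless the fluid fills the $3$-sphere.

Let $M$ be a closed connected oriented Riemannian $3$-manifold with volume form
$\mu$. The Euler equation
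\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\nabla\Pi\,,\qquad \diver u=0
\end{equation}
conserves the energy $\cE(u)=\int_M(u,u)\,\mu$ and the helicity
$\cH(u)=\int_M(u,\rot u)\,\mu$. By Kelvin's theorem, the vorticity $\rot u$ is
carried along by the fluid. We write $\Lambda_{e,h}$ for the set of
divergence-free vectorfields with $\cE=e$ and $\cH=h$. The Euler flow is called
\emph{non-mixing} on $\Lambda_{e,h}$, in a given topology, if $\Lambda_{e,h}$ has
two non-empty open subsets such that no solution visits both.

Khesin, Kuksin and Peralta-Salas~\cite{KKP} used KAM tori of the vorticity to
construct infinitely many such sets in the $C^k$ topology, $k>4$, for any $h$ and
large $e$. In~\cite{KKP2} they obtained a local version near certain steady flows.
Lowering the regularity was posed as Problem~31 in~\cite{KMS}. Cardona and Torres
de Lizaur~\cite{CT} reached the $C^1$ topology by means of contact type
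vorticities, and Khesin~\cite{Kh} did so by means of zeros of the vorticity, in
both cases for large energy. Cardona, Chaidez and Torres de Lizaur~\cite{CCT}
proved that coadjoint orbits are nowhere dense in the levels of helicity, for the
$C^1$ topology on vorticities. Invariant tori, periodic lines, zeros and the
contact condition can all be destroyed by perturbations of the vorticity that are
small in $L^1$. Even the helicity is discontinuous under such perturbations.

Our main results are the following. First, \emph{if $M$ is not diffeomorphic to
$\es^3$, then for all $e>0$ and $h\in\R$ the Euler flow is non-mixing on
$\Lambda_{e,h}$ in the $W^{1,1}$ topology, and even in the topology of the weaker
metric}
\begin{equation}\label{dstar}
d_*(u,v)=\|u-v\|_{L^2}+\big|\,\|\rot u\|_{L^1}-\|\rot v\|_{L^1}\big|\,.
\end{equation}
\emph{Moreover, for this metric, and for the $W^{1,p}$ topologies with $1<p<3/2$,
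every non-empty open subset of $\Lambda_{e,h}$ contains infinitely many mutually
avoiding open sets}, see Theorem~\ref{main} and Corollary~\ref{cor}. This covers,
for instance, every metric on the $3$-torus. Second, \emph{if $M$ is diffeomorphic
to $\es^3$, then in each of these topologies any two non-empty open subsets of
$\Lambda_{e,h}$ contain isovortical fields}, see Theorem~\ref{sphere}. Thus for
$1\le p<3/2$ the transport of vorticity obstructs mixing in $W^{1,p}$ exactly when
$M$ is not simply connected.

The idea is as follows. We consider the infimum $\vk(u)$ of the $L^1$ norm of the
vorticity $2$-form over all diffeomorphisms of $M$. It is conserved, and it
vanishes if the vorticity is supported in a ball, since a ball can be shrunk. The
difficulty is to show that $\vk$ stays away from zero on an open set. If it does
not, then a link made of many parallel vortex lines can be moved into a ball by a
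bounded number of reconnections per line. A link in a ball lifts in the same way
to all covers of $M$. We construct a knot whose lifts to two finite covers are so
different that, by the slice--Bennequin inequality, more reconnections are needed.

Several ingredients have precedents. Minimizing a norm of a frozen-in field is the
relaxation problem of Arnold and of Freedman and He~\cite{AKh,FH}. Invariants given
by a minimal unsigned flux, which are close relatives of $\vk$, were introduced by
Dehornoy and Rechtman~\cite{DR} and by Lambert-Cole~\cite{LC}. Knots modulo local
knots were studied by Celoria~\cite{Ce}, and by Friedl, Nagel, Orson and
Powell~\cite{FNOP}, who used satellites and covering links. The slice--Bennequin
inequality is due to Rudolph~\cite{Ru}, and we use its extension by Mrowka and
Rollin~\cite{MR}. Representing a field by its lines goes back to
Smirnov~\cite{Sm}, and the conical pinching available for $p<3/2$ appears in the
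work of Petrache and Rivi\`ere~\cite{PR}.

Section~\ref{s2} describes the topologies and deals with the constraints on energy
and helicity. In Section~\ref{s3} we approximate an arbitrary vorticity by a single
thin vortex tube. The functional $\vk$ is introduced and related to reconnections
of links in Section~\ref{s4}, and the lower bound on the number of reconnections is
proved in Section~\ref{s5}. In Section~\ref{s6} we deduce the results on the Euler
equation.

\section{Weak topologies on divergence-free vectorfields}\label{s2}

Fix a non-integer $k>1$, or $k=\infty$, and let $\X$ be the space of
divergence-free $C^k$ vectorfields on $M$. Eq.~\eqref{euler} defines a local flow
$\cS_t$ on $\X$, see~\cite{EM}, and we regard $\Lambda_{e,h}$ as a subset of $\X$.
We denote the $L^p$ norm by $\|\cdot\|_p$ and the \emph{vorticity form} of $u$ by
$$
\Omega_u:=du^\flat=i_{\rot u}\mu\,.
$$

\begin{definition}
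A \emph{weak metric} on $\X$ is either the metric $d_*$ of Eq.~\eqref{dstar} or one
of the metrics
$$
d_p(u,v)=\|u-v\|_2+\|\Omega_u-\Omega_v\|_p\,,\qquad 1\le p<3/2\,.
$$
\end{definition}

Clearly $d_*\le d_1\le Cd_p$. On a level of the energy, convergence in $L^1$ implies
weak, and hence strong, convergence in $L^2$. So on such a level $d_*$ and $d_1$ are
weaker than the $W^{1,1}$ norm, while for $p>1$ the metric $d_p$ defines the
$W^{1,p}$ topology, by elliptic regularity. Smooth fields are dense for all weak
metrics.

We use two standard facts. The first is Reshetnyak's continuity
theorem~\cite[Theorem 2.39]{AFP}: if $F:\Lambda^2T^*M\to\R$ is continuous and
positively homogeneous of degree one on each fibre, then
\begin{equation}\label{resh}
u\mapsto\int_MF(\Omega_u)\,\mu\quad\text{is continuous for } d_*\,.
\end{equation}
The second follows from Hodge theory and the embedding $W^{1,6/5}\subset L^2$. If
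$p\ge6/5$, $u\in\X$ is smooth and $\Omega$ is a smooth exact $2$-form, then there is
a smooth $v\in\X$ with
\begin{equation}\label{hodge}
\Omega_v=\Omega\,,\qquad d_p(u,v)\le C\|\Omega-\Omega_u\|_p\,.
\end{equation}

Let $G$ be the group of smooth volume-preserving diffeomorphisms isotopic to the
identity. For $\phi\in G$, let $\phi\cdot u$ be the divergence-free field whose dual
$1$-form differs from $\phi_*u^\flat$ by an exact form. Fields in the same orbit are
called \emph{isovortical}. The action is linear, preserves $\cH$, and satisfies
$\Omega_{\phi\cdot u}=\phi_*\Omega_u$. Each $\phi$ acts as a homeomorphism for every
weak metric; for $d_*$ this follows from~\eqref{resh}.

\begin{lemma}\label{level}
Let $e>0$ and $h\in\R$, and endow $\X$ with a weak metric.
\begin{enumerate}
\item The set $\{\cH=h\}$ is dense in $\X$, and $\Lambda_{e,h}$ is dense in
$\{\cE=e\}$. In particular $\Lambda_{e,h}\ne\emptyset$.
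\item If an open set $\cU\subset\X$ meets $\{\cE=e\}$, then there is a non-empty open
set $\cV\subset\X$ such that the $G$-orbit of each point of $\cV$ meets
$\cU\cap\{\cE=e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. As in~\cite{KKP,Kh}, we add a localized field. Take a compactly supported
$1$-form $\beta$ on $\R^3$ with $\int\beta\wedge d\beta=\pm1$. Pull it back by
$x\mapsto x/r$ in a chart, and let $w_r$ be the divergence-free part of the dual
field. Then $\cH(w_r)=\pm1$, $\|w_r\|_2=O(r^{1/2})$ and
$\|\Omega_{w_r}\|_p=O(r^{3/p-2})$. So for smooth $u$, as $r\to0$ and uniformly for
bounded $s$, we have $u+sw_r\to u$ and $\cH(u+sw_r)\to\cH(u)\pm s^2$. If
$\cH(u)\neq h$, choose the sign of $h-\cH(u)$. The intermediate value theorem gives
bounded $s=s(r)$ for which $u+sw_r$ satisfies $\cH=h$. If $\cE(u)=e$, we solve
$\cH=(h/e)\cE$ instead, and multiply the field by a constant close to $1$.

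2. There are smooth fields with $[u,\rot u]\ne0$. Indeed, take $w\in\X$ smooth and
supported in a small ball, with $\rot w\not\equiv0$. Take a smooth $w'\in\X$ which
near that ball is the gradient of a harmonic function without critical points. If
$w$, $w'$ and $w+w'$ all commuted with their vorticities, we would get
$[w',\rot w]=0$. The compact support of $\rot w$ would then be invariant under the
gradient flow, which is impossible. Since $u\mapsto[u,\rot u]$ is quadratic, it
follows that $\cU\cap\{\cE=e\}$ contains a smooth field $u_0$ which is not steady.

The form $i_{u_0}\Omega_{u_0}$ is then not exact. Hence there is a smooth
divergence-free $\xi$, with flow $\phi_s$, such that
$$
\frac d{ds}\Big|_{s=0}\cE(\phi_s\cdot u_0)=2\int_M\Omega_{u_0}(u_0,\xi)\,\mu>0\,.
$$
The map $(s,u)\mapsto\phi_s\cdot u$ is continuous at $(0,u_0)$. For $d_p$ this holds
because the operators are uniformly bounded, and for $d_*$ we use in addition that
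$\|\phi_{s*}\Omega\|_1=(1+O(s))\|\Omega\|_1$. So there are $s_0>0$ and a neighborhood
$\cV$ of $u_0$ such that $\phi_s\cdot\cV\subset\cU$ for $|s|\le s_0$, and
$\cE(\phi_{-s_0}\cdot u)<e<\cE(\phi_{s_0}\cdot u)$ for $u\in\cV$. The claim follows
by continuity in $s$.
\end{proof}

\section{An approximation theorem for vorticity fields}\label{s3}

Let $\D$ be a closed round disc with area form $dA$ of total area $1$, and let
$\es^1=\R/\Z$ with coordinate $\theta$.

\begin{definition}
A \emph{tube} of flux $\Phi>0$ is a $2$-form $\Theta=\Phi\,j_*(\rho\,dA)$, extended by
zero. Here $j:\D\times\es^1\to M$ is an orientation-preserving embedding and $\rho$ is
a probability density on $\D$. The curves $j(\{y\}\times\es^1)$ are the \emph{lines}
of the tube. The central line, framed by its neighbors, is the \emph{core}. The tube
is \emph{smooth} if $\rho$ is smooth and vanishes near $\partial\D$. It is
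\emph{uniform of volume $v$} if $\rho=1$ and $j^*\mu=v\,dA\wedge d\theta$.
\end{definition}

A smooth tube with null-homologous core is an exact form. A uniform tube is an
$L^p$-limit of smooth tubes with the same $j$ and $\Phi$. Knots and links are always
oriented, and ``null-homologous'' refers to integer coefficients unless stated
otherwise.

\begin{theorem}\label{tubes}
Let $1\le p<3/2$ and $\e>0$, and let $\Omega$ be a smooth exact $2$-form supported in
a connected open set $\cO\subset M$. For each sufficiently small $\Phi>0$ there is a
null-homologous framed knot $L$ with the following property. For every framed knot
$J\subset\es^3$ there is a uniform tube $\Theta$ in $\cO$, with flux $\Phi$, core
$L\#J$ and volume greater than $\meas(\cO)-\e$, such that $\|\Theta-\Omega\|_p<\e$.
\end{theorem}

\begin{proof}
We make a sequence of modifications, each as small as we wish in $L^p$.

\medskip\noindent{\bf Step 1}: Let $\omega$ be the field with $i_\omega\mu=\Omega$. Take
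a smooth triangulation of small mesh, so that the tetrahedra meeting the support of
$\Omega$ lie in $\cO$. A \emph{chord} of a tetrahedron $\Delta$ is an arc of a
trajectory of $\omega$ which runs through the interior of $\Delta$ and meets open faces
transversally at both ends. By Sard's theorem, the trajectories which meet an edge or
are tangent to a face fill a null set. Since $\omega$ preserves volume, almost every
point of $\partial\Delta$, for the unsigned flux measure, is an end of a chord.

If $\Delta$ contains no half-trajectory, the chords fill almost all of it. If it
contains one, then $|\omega|\le C\mathop{\rm diam}\Delta$ on $\Delta$, for otherwise a
linear function in a chart would grow at a definite rate along $\omega$. So we make a
small error by replacing $\Omega$ with zero off the chords.

\medskip\noindent{\bf Step 2}: Let $1/\delta$ be a large integer. In the affine
structure of the simplices, divide each face into $\delta^{-2}$ congruent triangles
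$\tau$, with barycenters $x_\tau$. Let $H$ be the homothety of $\Delta$ with ratio
$1-\delta$ about its barycenter. Replace a chord $\gamma$ from an interior point $y$
of $\tau$ to an interior point $y'$ of $\tau'$ by the path
$$
[x_\tau,H(y)]\cup H(\gamma)\cup[H(y'),x_{\tau'}]\,.
$$
These paths meet only at the points $x_\tau$. With the flux measure of the chords, they
define a $2$-form. On $H(\Delta)$ it equals $H_*\Omega$, which tends to $\Omega$ in
$L^p$ as $\delta\to0$. On the pyramid with apex $x_\tau$ and base $H(\tau)$ it is
bounded by $C(\delta/t)^2$, where $t$ is the distance to the apex. Elsewhere it
vanishes. Since $p<3/2$, the integral of its $p$-th power over all the pyramids is at
most
$$
C\delta^{-2}\int_0^{C\delta}(\delta/t)^{2p}\,t^2\,dt=O(\delta)\,.
$$

Fix a small $\delta$. For given $\Delta,\tau,\tau'$, the starting points $y$ form an open
set. Exhaust it, up to a small fraction of its flux, by finitely many disjoint closed
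discs. Discard the other paths, and restore the total flux by a constant factor close
to $1$. Each disc gives a \emph{bundle}, that is, an embedded solid cylinder of paths
with both ends pinched conically to points. The paths cross $H(\partial\Delta)$
transversally, so their corners can be rounded in a thin layer, where the form stays
bounded.

The bundles are the edges of a finite directed graph, weighted by their fluxes. At each
vertex the incoming and outgoing fluxes agree, so the weights form a real $1$-cycle. Its
net flux through each face is that of $\Omega$. Hence its class in $H_1(M;\R)$ is zero.

\medskip\noindent{\bf Step 3}: The complement of the bundles in $\cO$ is connected. We
add new bundles there, in parallel pairs with opposite directions and equal fluxes,
until the graph is non-empty and connected. We inflate one of them by an isotopy, so that
the total volume of the bundles exceeds $\meas(\cO)-\e/2$. Then we choose the new fluxes
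so small that the change in $L^p$ is small. The weights still form a cycle which vanishes
in $H_1(M;\R)$.

The \emph{travel time} along a bundle, that is, its volume per unit of flux, is a positive
continuous function on the cross-section. Fix a small $\eta>0$. Exhausting the
cross-sections by small discs as in Step~2, we may assume that on each bundle the travel
time is constant up to a factor $1+\eta$. Let $\Phi_i>0$ be the fluxes of the resulting
bundles.

\medskip\noindent{\bf Step 4}: The integer cycles of the graph that vanish in $H_1(M;\Z)$
form a full lattice in the space of real cycles that vanish in $H_1(M;\R)$. So for small
$\Phi$ there is such an integer cycle with coefficients $n_i=\Phi_i/\Phi+O(1)>0$. Replace
the $i$-th bundle by $n_i$ disjoint sub-bundles of equal flux which nearly exhaust it.
Multiply their fluxes by a factor close to $1$ to make them equal to $\Phi$, and
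parametrize each cross-section by $\D$ so that the flux form is $\Phi\,dA$.

The new graph is connected and balanced, so it has an Euler circuit. Remove the balls of
radius $r$ about the vertices. Inside these balls, join consecutive bundles of the circuit
by disjoint solid cylinders which match the parametrizations. We get a tube with $\rho=1$
and a null-homologous framed core $L$. By knotting and twisting one of the cylinders we
change the core to $L\#J$.

After magnification by $1/r$, the ends of the bundles converge smoothly to disjoint straight
cones as $r\to0$. Hence the magnified cylinders can be chosen to converge too. The cylinders
then contribute $O(r^{3-2p})$ to the $p$-th power of the norm and $O(r^3)$ to the travel
times, with constants depending on $\Phi$ and $J$. We choose $r$ last.

Write $j^*\mu=f\,dA\wedge d\theta$ for this tube. The function
$\bar f=\int f\,d\theta$ is $\Phi$ times the total travel time, so it is constant up to a
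factor $1+2\eta$. Let $v=\int\bar f\,dA$. Replacing $dA$ by $\bar f\,dA/v$ multiplies the tube
by $1+O(\eta)$ pointwise. After a reparametrization of the lines, and of the disc by Moser's
theorem~\cite{Mo}, the tube is uniform of volume $v$.
\end{proof}

Together with~\eqref{hodge}, the theorem shows that for each weak metric the fields whose
vorticity form is a smooth tube with null-homologous core are dense in $\X$. The same pinching
allows one to twist a solid torus at bounded cost.

\begin{lemma}\label{twist}
Let $1\le p<3/2$, and let $\Theta$ be a smooth tube in the interior of a solid torus
$V\subset M$. There are embeddings $g_n:V\to V$, $n\in\Z$, isotopic to the $n$-fold twist along
a meridian disc, such that $\sup_n\|g_{n*}\Theta\|_p<\infty$.
\end{lemma}

\begin{proof}
On a segment $\D\times[-1,1]$ of $V$ put $g_n(x,z)=(a(z)R_{\vartheta(z/r)}x,z)$, and extend it
by the identity. Here $R_\vartheta$ is a rotation, and $\vartheta$ goes from $0$ to $2\pi n$
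within $[-1,1]$. The function $a\le1$ equals $1$ near $\pm1$, is comparable to $\max(r,|z|)$,
and satisfies $|a'|\le C$. The cross-section at height $z$ has area $O(a^2)$. On it we have
$|g_{n*}\Theta|\le Ca^{-2}$ if $|z|\ge r$, and $|g_{n*}\Theta|\le C_nr^{-2}$ if $|z|\le r$. Thus
$$
\|g_{n*}\Theta\|_p^p\le C+C\int_r^1z^{2-2p}\,dz+C_nr^{3-2p}\,,
$$
and it suffices to take $r=r(n)$ small.
\end{proof}

\section{A measure of non-locality of vortex lines}\label{s4}

\begin{definition}
The \emph{relaxed total vorticity} of $u\in\X$ is
$$
\vk(u):=\inf_\phi\|\phi^*\Omega_u\|_1\,,
$$
where $\phi$ runs over all diffeomorphisms of $M$, volume-preserving or not. We call $u$
\emph{weakly relaxable} if there are $u_n\in\X$ with $d_*(u_n,u)\to0$ and $\vk(u_n)\to0$.
\end{definition}

\begin{proposition}\label{kappa}
The functional $\vk$ is $G$-invariant and is an integral of motion of the Euler equation. It
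satisfies $\vk(\lambda u)=|\lambda|\vk(u)$, and it is upper semicontinuous for every weak metric.
\end{proposition}

\begin{proof}
By approximation, the infimum is the same for smooth and for $C^1$ diffeomorphisms. By Kelvin's
theorem, $\Omega_{\cS_t(u)}$ is the image of $\Omega_u$ under a $C^1$ diffeomorphism. This gives
the invariance, and the homogeneity is clear. By~\eqref{resh}, $\vk$ is an infimum of
$d_*$-continuous functions.
\end{proof}

We now introduce a counterpart of $\vk$ for links. A link is \emph{local} if it lies in a ball.
We write $K\sqcup J$ for the union of $K$ with a link $J$ lying in a ball disjoint from $K$. A
\emph{reconnection} is an oriented band surgery; isotopies between reconnections are always
allowed. For a framed link $K$, we denote by $K^n$ the framed link formed by $n$ parallel copies
of $K$. Note that $(K^n)^{n'}=K^{nn'}$.

\begin{definition}
The \emph{reconnection number} $b(K)$ is the least number of reconnections needed to turn
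$K\sqcup J$ into a local link, minimized over all local links $J$, including the empty one.
\end{definition}

The following properties are elementary.
\begin{itemize}
\item[(b1)] The number $b(K)$ is invariant under diffeomorphisms and changes by at most one under
a reconnection. Also $b(K\sqcup J)=b(K)$, since $J$ can be kept in a tiny ball.
\item[(b2)] If a framed link $K$ becomes local after $\beta$ reconnections, then $K^n$ becomes
local after $n\beta$ reconnections. Indeed, slide the twisting of the parallel strands away from
the feet of each band, and use $n$ nested copies of the band. In particular $b(K^n)\le n\,b(K)$.
\item[(b3)] Insert a tangle with $n$ incoming and $n$ outgoing strands into the $n$ parallels of a
component of $K$. Then $n$ reconnections turn the result into $K^n\sqcup J$, where $J$ is the
closure of the tangle. Indeed, bend the tangle so that its incoming and outgoing strands lie side
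by side, and join them by nested bands.
\end{itemize}

\begin{lemma}\label{clear}
Fix a smooth triangulation of $M$ and a union $X$ of closed tetrahedra. There is a constant $C$
with the following property. Let $K$ be a null-homologous link in general position which meets the
triangles of $X$ in $\ell$ points. By adding small split unknots and making at most $C\ell$
reconnections, one can make $K$ disjoint from the triangles of $X$. Each other triangle keeps its
intersection points and acquires at most $C\ell$ new ones. In particular, if $X=M$, then
$b(K)\le C\ell$.
\end{lemma}

\begin{proof}
The intersection numbers of $K$ with the triangles form an integer cocycle dual to $[K]=0$. Its
restriction to $X$ is therefore the coboundary of an integer $1$-cochain on $X$. The coboundary map
has a linear section on its image, so we can choose this cochain with coefficients of size at most
$C\ell$. Add the corresponding number of small circles around each edge of $X$, oriented so as to
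cancel the cocycle. Now each triangle of $X$ contains at most $C\ell$ intersection points, of total
sign zero. Remove them in pairs by reconnections along arcs in that triangle. If $X=M$, the resulting
link lies in a disjoint union of balls, so it is local.
\end{proof}

\begin{proposition}\label{links}
Let $u\in\X$ be weakly relaxable. Assume that $\Omega_u$ is a finite sum of smooth tubes in disjoint
solid tori $V_i$, with cores $L_i$ and fluxes $\Phi_i$. Then for each $\e>0$ there are $R>0$ and
positive integers $n_i$ such that
$$
|n_i/R-\Phi_i|<\e\,,\qquad b\Big(\bigcup_iL_i^{n_i}\Big)\le2\sum_in_i\,.
$$
\end{proposition}

\begin{proof}
Here $V_i$ is the image of the embedding which defines the $i$-th tube. Let $D_i$ be one of its
cross-sections, and let $X$ be the closure of $M\setminus\bigcup V_i$. Fix a smooth triangulation in
which all these sets are subcomplexes. For a continuous $2$-form $\eta$ put
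\begin{align*}
\Fl(\eta)&=\sum_\sigma\int_\sigma|\eta|\,,\\
\Err(\eta)&=\sum_{\sigma\subset X}\int_\sigma|\eta|
+\sum_i\Big(\int_{D_i}\eta^-+\Big|\int_{D_i}\eta-\Phi_i\Big|\Big)\,.
\end{align*}
The sums run over triangles $\sigma$, and $|\eta|$ and $\eta^-$ denote the absolute value and the
negative part of the restriction of $\eta$ to the surface. We have $\Err(\Omega_u)=0$. Fix a small
$\delta>0$. The constants in $O(\cdot)$ below depend only on the triangulation.

\medskip\noindent{\bf Step 1}: Let $Z_1,Z_2,Z_3$ be a global frame on $M$, and for $s\in\R^3$ let
$\psi_s$ be the time-one map of $\sum s_iZ_i$. Denote by $\langle\cdot\rangle$ the average in $s$ for a
smooth probability density supported near $0$. We take the support so small that on it
$\Err(\psi_s^*\Omega_u)<\delta$ and all the maps $s\mapsto\psi_s(y)$ are embeddings.

The change of variables $x=\psi_s(y)$ shows that $\langle\int_\sigma|\psi_s^*\eta|\rangle$ and
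$\langle\int_\sigma(\psi_s^*\eta)^-\rangle$ have the form $\int_MF(\eta)\,\mu$, with $F$ as
in~\eqref{resh}. In particular
\begin{equation}\label{avg}
\langle\Fl(\psi_s^*\eta)\rangle\le C_\delta\|\eta\|_1\,.
\end{equation}
By Stokes' theorem and the same change of variables,
$\langle|\int_{D_i}\psi_s^*\Omega_v|\rangle\le C_\delta\|v\|_1$ for $v\in\X$. It follows that
$\langle\Err(\psi_s^*\Omega_v)\rangle$ is a $d_*$-continuous function of $v$. Hence the conditions
$$
\langle\Err(\psi_s^*\Omega_v)\rangle<\delta\,,\qquad\vk(v)<\delta/C_\delta
$$
define a $d_*$-open set. It is non-empty because $u$ is weakly relaxable. By Theorem~\ref{tubes}, it
contains a field $v$ for which $\Omega_v$ is a smooth tube with null-homologous core. Put
$\Theta=\psi_s^*\Omega_v$ for a suitable $s$, and apply~\eqref{avg} to a pullback of $\Theta$ of norm less
than $\delta/C_\delta$. We obtain a diffeomorphism $\phi$ such that
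$$
\Err(\Theta)<\delta\,,\qquad\Fl(\phi^*\Theta)<\delta\,.
$$

\medskip\noindent{\bf Step 2}: Write $\Theta=\Phi\,j_*(\rho\,dA)$. Let $K$ be the union of $\nu$ lines of
$\Theta$, chosen independently with law $\rho\,dA$, and let $R=\nu/\Phi$. Almost surely $K$ is a
null-homologous link, and both $K$ and $\phi^{-1}(K)$ are in general position. By the area formula, the
expected number of positive (negative) intersections of $K$ with a surface is $R$ times the positive
(negative) flux of $\Theta$ through it. By the law of large numbers, for large $\nu$ we can choose $K$ so
that:
\begin{itemize}
\item $\phi^{-1}(K)$ meets the $2$-skeleton in at most $\delta R$ points;
\item $K$ meets the triangles of $X$ in at most $\delta R$ points;
\item $K$ meets $D_i$ in $(\Phi_i+O(\delta))R$ positive and $O(\delta R)$ negative points.
\end{itemize}
The first property and Lemma~\ref{clear} give $b(K)=O(\delta R)$.

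\medskip\noindent{\bf Step 3}: Apply Lemma~\ref{clear} to $K$ and $X$. The part of the new link which lies
in $X$ is split and local, so by (b1) we may delete it. Remove the negative intersections with each $D_i$ by
reconnections along arcs in $D_i$. So far we have made $O(\delta R)$ reconnections. The link now lies in
$\bigcup V_i$ and meets $D_i$ in $n_i=(\Phi_i+O(\delta))R$ points, all of them positive. Thus it is obtained
from $\bigcup L_i^{n_i}$ by inserting one tangle in each $V_i$. By (b1) and (b3),
$$
b\Big(\bigcup_iL_i^{n_i}\Big)\le\sum_in_i+O(\delta R)\,.
$$
For small $\delta$ this proves the proposition.
\end{proof}

\section{Links that are far from local links}\label{s5}

In this section $M$ is not diffeomorphic to $\es^3$. Neither $\vk$ nor $b$ depends on the orientation of
$M$, so we are free to choose it. A bar denotes the opposite orientation.

A \emph{weak filling} of a closed connected oriented $3$-manifold $Y$ is a compact symplectic $4$-manifold
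$W$ with $\partial W=Y$, together with a positive contact structure on $Y$ on which the symplectic form is
positive. If one exists, we call $Y$ \emph{fillable}. We use the following results.
\begin{itemize}
\item[(F1)] An irreducible $Y$ with positive first Betti number is fillable for both orientations. This
combines Gabai's taut foliations~\cite{Ga}, their approximation by contact structures~\cite{ET,Bo,KR}, and
Eliashberg's caps~\cite{El}. The manifolds $\es^3$ and $\es^2\times\es^1$ are fillable too.
\item[(F2)] Weak fillings are preserved by boundary connected sum, by blowing up, and by attaching
$2$-handles along Legendrian knots with framing one less than the contact framing~\cite{We,EH}.
\item[(F3)] Let $F$ be a connected oriented surface, properly embedded in a weak filling, whose boundary is a
Legendrian knot. Then its Thurston--Bennequin and rotation numbers, computed relative to $F$, satisfy
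$\tb+|r|\le-\chi(F)$. This is~\cite[Theorem A]{MR}, together with the non-vanishing theorem
of~\cite[Theorem 1.1]{KM}.
\end{itemize}

For a closed braid $B$, let $\slk(B)$ be its exponent sum minus its number of strands.

\begin{lemma}\label{benn}
Let $\widehat W$ be the connected sum of a weak filling with copies of $\CPb$, with exceptional classes $E_i$.
Let $F\subset\widehat W$ be a properly embedded compact oriented surface without closed components, whose
boundary is a closed braid $B$ in a ball of $\partial\widehat W$. Define $[F]\in H_2(\widehat W)$ by capping $F$
inside this ball. Then
$$
\slk(B)+[F]^2+\sum_i\big|[F]\cdot E_i\big|\le-\chi(F)\,.
$$
\end{lemma}

\begin{proof}
Inserting a positive generator in the braid amounts to adding a band to $F$, and raises both sides by one. So
we may assume that $B$ is a knot, and hence that $F$ is connected. We may also assume that the ball is a
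Darboux ball. There $B$ has a Legendrian representative whose classical invariants satisfy
$\tb+|r|\ge\slk(B)$. The Legendrian mirror $(x,y,z)\mapsto(x,-y,-z)$ preserves the oriented knot type and $\tb$,
and changes the sign of $r$. So (F3) gives
$$
\slk(B)+[F]^2+|\langle c_1,[F]\rangle|\le-\chi(F)\,.
$$
Each reflection $E_i\mapsto-E_i$ is induced by a diffeomorphism which fixes the boundary. Thus we can choose the
signs of the exceptional terms of $c_1$ so that $|\langle c_1,[F]\rangle|\ge\sum|[F]\cdot E_i|$.
\end{proof}

\begin{lemma}\label{covers}
For one of the orientations of $M$, there are a knot $c\subset M$ and finite connected covers $M_2\to M_1\to M$,
both regular over $M$, such that $\overline{M_1}$ and $M_2$ are fillable. The components of the preimage of $c$ in
$M_1$ have degree $1$ over $c$, and those in $M_2$ have a degree $q\ge2$.
\end{lemma}

\begin{proof}
We use the geometrization theorem and its consequences, see~\cite{AFW}. If $\pi_1M$ is finite, then
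$M=\es^3/\Gamma$ for a non-trivial subgroup $\Gamma\subset U(2)$ acting freely. A resolution of the singularity
${\mathbb C}^2/\Gamma$ fills $M$ with one orientation, which we declare to be that of $\overline M$. Take $M_1=M$,
$M_2=\es^3$ and any non-contractible knot $c$.

Let $\pi_1M$ be infinite. Each prime summand of $M$ has a finite regular cover which is $\es^3$ or has positive
first Betti number; the hyperbolic case is Agol's theorem~\cite{Ag,AFW}. Let $M_1$ correspond to the kernel of the map
from $\pi_1M$ to the product of the deck groups of these covers. Then $M_1$, and each of its finite covers, is a
connected sum of copies of $\es^2\times\es^1$ and of irreducible manifolds with positive first Betti number. By (F1) and
(F2), these manifolds are fillable for both orientations. Also $H_1(M_1;\Z/2)\ne0$. Let $M_2$ correspond to the kernel of
$\pi_1M_1\to H_1(M_1;\Z/2)$, which is a characteristic subgroup. Let $c$ be the projection of a generic loop of $M_1$
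which is non-zero in $H_1(M_1;\Z/2)$.
\end{proof}

We fix this orientation, these covers and $c$. For a null-homologous framed link $K$, let $\lambda(K)$ be the total
linking number of $K$ with its push-off. It is multiplied by the degree when $K$ is lifted to a cover, and it changes sign
with the ambient orientation.

By a \emph{twist} we mean a right-handed full twist of the strands which pass through a disc. It is the effect of attaching
a $(-1)$-framed $2$-handle along the boundary of the disc, that is, of a connected sum of the $4$-manifold with $\CPb$. If the
link crosses the disc algebraically $a$ times, then $\lambda$ increases by $a^2$. Any crossing change is the result of a twist
on two strands. For a positive crossing they are oppositely directed, so that $a=0$; for a negative crossing they are equally
directed.

Next we define a knot $P$ in the solid torus
$$
V_0=(\R/6\Z)\times[-1,36]\times[0,1]
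$$
by a diagram on the annulus $(\R/6\Z)\times[-1,36]$. Start with the projection of the planar polygonal arc with successive
vertices
$$
(0,0),\ (0,1),\ (3,1),\ (3,3),\ (7,3),\ (7,4),\ (2,4),\ (2,2),\ (0,2),\ (0,5)\,.
$$
This is a vertical strand which sends a finger around the annulus to clasp itself. Its only crossings are at $(0,3)$ and
$(0,4)$. Let the finger pass over at the first and under at the second, so that both crossings are positive. Stack seven copies
of this arc vertically. Close up the result by an arc which runs above the whole diagram and projects to an embedded arc homotopic
to the vertical segment. This is the knot $P$. It is contractible in $V_0$, and we frame it by a Seifert surface in $V_0$.

\begin{lemma}\label{pattern}
Let $w\ge1$ and $q\ge2$.
\begin{enumerate}
\item If $V_0$ is embedded in $\R^3$ as a thickened planar annulus, then $P^w$ is the unlink with $w$ components.
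\item Seven twists, each with $a=0$, turn the preimage of $P^w$ in the $q$-fold cover of $V_0$ into a framed closed braid $Q_w$
lying in a ball. It satisfies $\lambda(Q_w)=0$ and $\slk(Q_w)\ge6qw$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In $\R^3$ the knot $P$ is the connected sum of seven copies of the knot made in the same way from a single layer. For one layer,
the closing arc can be drawn so that it crosses the diagram only at $(0,5/2)$. Going along the knot from $(0,0)$, we then pass the
crossings over, under, under, under, over, over. The three overpasses are cyclically consecutive, so the diagram is descending. Hence
$P$ is an unknot with framing zero.

2. In the cover there are $q$ cyclically ordered vertical strands. In each layer, strand $i$ first clasps strand $i+1$ and is then
clasped by strand $i-1$. Both strands go through a clasp upwards, so each clasp is the square of a positive braid generator. Change one
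crossing in each of the seven clasps made by the fingers of strand $q$, and withdraw these fingers. The resulting link $Q$ misses a
meridian disc, so it lies in a ball. It is the closure of the pure braid
$$
(\sigma_{q-1}^2\cdots\sigma_2^2\sigma_1^2)^7\,,
$$
of exponent sum $x=14(q-1)$. We changed only positive crossings, so $\lambda(Q)=0$. The framings of the components of $Q$ therefore add up
to $-x$. The same twists turn the preimage of $P^w$ into $Q_w=Q^w$. This is a closed braid with $qw$ strands and exponent sum
$w^2x-w(w-1)x=wx$. Thus $\slk(Q_w)=(13q-14)w\ge6qw$.
\end{proof}

Let $V$ be a closed tubular neighborhood of $c$. A framing of $c$ gives an orientation-preserving identification of $V_0$ with $V$, taking the
product framing to the given one. It thus places the framed knot $P$ in $M$.

\begin{theorem}\label{far}
Let $L\subset M\setminus V$ be a framed link with $n$ components which is null-homologous in $M$. There is a framing of $c$ such that, for all
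positive integers $N$ and $w$,
$$
5w\le2\,b(L^N\cup P^w)+\big(6n+14\,b(L)\big)N\,.
$$
\end{theorem}

\begin{proof}
Let $\beta=b(L)$, which is finite by Lemma~\ref{clear}. In the definition of $b(L)$ we may delete the components of $J$ which are never
reconnected, so $J$ has at most $2\beta$ components. Place $J$ outside $V$, frame it arbitrarily and replace $L$ by $L\sqcup J$. By (b1), this does
not change $b(K)$ for $K:=L^N\cup P^w$. Now $L$ has $n'\le n+2\beta$ components, and $L$ itself becomes local after $\beta$ reconnections.

\medskip\noindent{\bf Step 1} (choice of the framing): Take a knot isotopic to $c$ outside the ball which contains the reconnected link. Carry it
backwards through the isotopies, keeping it off the bands. We get a knot $c'$, isotopic to $c$ in $M$, such that $L$ can be made local by $\beta$
reconnections within $M\setminus c'$.

The link $L\cup c'$ is obtained from $L\cup c$ by isotopies and some number $\ell$ of crossing changes between $c$ and $L$. Realize them by twists
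which are right-handed in $\overline M$. They take $V$ to a neighborhood $V'$ of $c'$. They take $L$ to a framed link $L_+$, which is $L$ with its
framings raised, in $\overline M$, by integers $\ell_1,\dots,\ell_{n'}\ge0$ of sum $\ell$. They also give a bijection between the framings of $c$ and
those of $c'$.

Fix a weak filling of $\overline{M_1}$. The preimage of $c'$ in $\overline{M_1}$ has a Legendrian representative, and stabilization lowers the contact
framing of any component at will. We choose the framing of $c$ so negative in $\overline M$ that, for a suitable representative, the induced framing of
each lift of $c'$ is one less than its contact framing. This choice does not depend on $N$ or $w$.

\medskip\noindent{\bf Step 2} (comparison of the covers): Let $m$ be the degree of $M_2\to M$. Let $M'$ be a disjoint union of copies of $M_1$ with total
degree $m$ over $M$. Let $Y$ be the connected sum of $M_2$ with all the components of $\overline{M'}$, formed along tiny balls away from everything else. By
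(F2), $Y$ has a weak filling $W$.

For a link $A\subset M$, let $\widehat A\subset Y$ be the union of its preimage in $M_2$ and its reversed preimage in $\overline{M'}$. If $A$ is local, then
$\widehat A$ is the split union of $m$ copies of $A$ and $m$ copies of its reversed mirror image. So it bounds disjoint annuli in a $4$-ball, namely $m$ copies of
$A\times[0,1]$. In general we have:
\begin{itemize}
\item[$(*)$] If $A\sqcup J$ becomes local after $\gamma$ reconnections, then $\widehat A$ bounds an oriented surface in $Y\times[0,1]$ which has no closed
components and satisfies $-\chi\le2m\gamma$.
\end{itemize}
Indeed, lift the reconnections to $2m\gamma$ bands, and cap the lifts of the two local links by annuli. Each closed component is made of annuli and bands, so it has
$\chi\le0$ and may be discarded.

Thus $\widehat K\subset\partial W$ bounds a surface $F_0$ in a collar of $\partial W$, with $-\chi(F_0)\le2m\,b(K)$. Note that
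$\lambda(\widehat K)=m\lambda(K)-m\lambda(K)=0$.

\medskip\noindent{\bf Step 3} (handles): We attach three families of $2$-handles to $W$, one after another, along curves disjoint from $\widehat K$.
\begin{itemize}
\item[(a)] On the side of $\overline{M'}$, we attach $m\ell$ handles which perform the lifts of the twists of Step~1. The link crosses each twisting disc algebraically
$\pm N$ times, because $P$ is null-homologous in $V$.
\item[(b)] On the same side, we attach $m$ handles along the lifts of a framing longitude of $c'$ lying just outside $V'$, with the framing of $c'$. In the new boundary,
the framing longitude of each lift of $V'$ bounds a disc which misses the link. This solid torus and a neighborhood of the disc form a ball, in which the solid torus is
unknotted and untwisted. By Lemma~\ref{pattern}, each of the $m$ lifts of $P^w$ becomes a split unlink with framing zero.
\item[(c)] On the side of $M_2$, we perform the seven twists of Lemma~\ref{pattern} in each of the $m/q$ solid tori over $V$. The preimage of $P^w$ becomes $m/q$ split copies
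of $Q_w$.
\end{itemize}
By Step~1 and (F2), the resulting manifold $\widehat W$ is a connected sum of a weak filling with copies of $\CPb$. Let $Y'=\partial\widehat W$. Let $F_1$ be the union of the
annuli traced by $\widehat K$ through these cobordisms, and let $K'\subset Y'$ be its upper boundary.

Besides the split unlinks and the copies of $Q_w$, the link $K'$ consists of the preimage of $L^N$ on one side and the reversed preimage of $L_+^N$ on the other. The link $L$ is
null-homologous in $M\setminus c'$, so the handles (b) do not affect $\lambda$ of the latter preimage. Therefore
\begin{equation}\label{lam}
\lambda(K')=mN^2\lambda(L)+mN^2\big(-\lambda(L)+\ell\big)=m\ell N^2\,.
\end{equation}

\medskip\noindent{\bf Step 4} (removal of $L$): By (b3), $mn'N$ reconnections split off the extra twists from the preimage of $L_+^N$. For each $i$ they produce $m$ copies of the
closure of $\ell_i$ positive full twists on $N$ strands. Apart from split local links, what remains is $\widehat{L^N}$. By (b2), the link $L^N$ becomes local within $M\setminus c'$
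after $N\beta$ reconnections. So the construction in $(*)$ works in $Y'$, and we can cap off $\widehat{L^N}$.

This gives a surface $F_2$ without closed components in an external collar $Y'\times[0,1]$, with
$$
-\chi(F_2)\le mn'N+2mN\beta\,.
$$
It joins $K'$ to a closed braid $B$ in a ball. Adding the contributions of the unlinks, of the copies of $Q_w$ and of the full twists, we get
\begin{equation}\label{slB}
\slk(B)\ge-mw+6mw+m\ell N(N-1)-mn'N\,.
\end{equation}

\medskip\noindent{\bf Step 5} (the inequality): Let $F=F_0\cup F_1\cup F_2$, so that $\partial F=B$. By (a) and (c),
$$
\sum_i\big|[F]\cdot E_i\big|=m\ell N\,.
$$
To compute $[F]^2$, push $F_1$ off itself along the framing. The piece $F_0$ lies in a product collar and contributes $\lambda(\widehat K)=0$. The piece $F_2$, together with the cap of
$B$, lies in a product collar above $K'$ and contributes $-\lambda(K')$. By~\eqref{lam}, $[F]^2=-m\ell N^2$.

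Every closed component of $F$ contains an annulus of $F_1$. The annuli which come from $P^w$ continue to $B$, so there are at most $2mn'N$ closed components. Tube each of them to a
component with boundary. This preserves $[F]$ and increases $-\chi$ by at most $4mn'N$.

Now apply Lemma~\ref{benn} and~\eqref{slB}. The terms containing $\ell$ cancel, and after division by $m$ we are left with
$$
5w-n'N\le2\,b(K)+5n'N+2\beta N\,.
$$
Since $n'\le n+2\beta$, the theorem follows.
\end{proof}

\section{A non-mixing theorem for the 3D Euler equation}\label{s6}

Proposition~\ref{links} bounds reconnection numbers from above, and Theorem~\ref{far} bounds them from below. Comparing the two shows that $\vk$ is stably positive on a dense set.

\begin{proposition}\label{positive}
If $M$ is not diffeomorphic to $\es^3$, then the fields which are not weakly relaxable are dense in $\X$ for every weak metric.
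\end{proposition}

\begin{proof}
It suffices to consider $d_p$ with $6/5\le p<3/2$. Assume that a non-empty open set $\cU$ consists of weakly relaxable fields, and take a smooth $u\in\cU$. Cutting off $u^\flat$ at distance
$r$ from the knot $c$ changes $\Omega_u$ by $O(r^{2/p-1})$ in $L^p$. So, by~\eqref{hodge}, we may assume that $\Omega_u$ is supported outside a closed tubular neighborhood $V$ of $c$. Again
by~\eqref{hodge}, there is $\e>0$ such that each smooth exact form within $L^p$-distance $2\e$ of $\Omega_u$ is the vorticity form of a field in $\cU$.

By Lemma~\ref{twist}, there is $\Phi_1>0$ such that, for \emph{every} framing of $c$, the knot $P$ is the core of a smooth tube $\Theta_1$ in $V$ with flux $\Phi_1$ and $\|\Theta_1\|_p<\e$. By
Theorem~\ref{tubes}, there is a smooth tube $\Theta_0$ in $M\setminus V$, with null-homologous core $L_0$ and flux $\Phi_0<\Phi_1/40$, such that $\|\Theta_0-\Omega_u\|_p<\e$. Both $\Theta_0$ and
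$\Theta_0+\Theta_1$ are vorticity forms of weakly relaxable fields.

Proposition~\ref{links}, applied to $\Theta_0$, gives $n\ge1$ with $b(L_0^n)\le2n$. Put $L=L_0^n$ and choose the framing of $c$ by Theorem~\ref{far}. Proposition~\ref{links}, applied to
$\Theta_0+\Theta_1$, gives positive integers $n_0,n_1$ with
$$
n_1>39n_0\,,\qquad b(L_0^{n_0}\cup P^{n_1})\le2(n_0+n_1)\,.
$$
By (b2), $b(L^{n_0}\cup P^{nn_1})\le2n(n_0+n_1)$. Theorem~\ref{far} with $N=n_0$ and $w=nn_1$ yields
$$
5nn_1\le4n(n_0+n_1)+34nn_0\,.
$$
Thus $n_1\le38n_0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented Riemannian $3$-manifold which is not diffeomorphic to $\es^3$. Fix any $e>0$ and $h\in\R$, and endow $\Lambda_{e,h}$ with the metric $d_*$ or with a metric $d_p$,
$1\le p<3/2$. Then every non-empty open subset of $\Lambda_{e,h}$ contains non-empty open sets $\Gamma_a$, $a\in\Z$, on which $\vk$ takes values in pairwise disjoint intervals. In particular,
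$$
\Gamma_a\cap\cS_t(\Gamma_{a'})=\emptyset
$$
whenever $a\ne a'$, for as long as the solutions exist.
\end{theorem}

\begin{proof}
Write the given set as $\cU\cap\Lambda_{e,h}$, with $\cU$ open in $\X$, and let $\cV$ be as in Lemma~\ref{level}. By Proposition~\ref{positive}, we can shrink $\cV$ so that $\inf_\cV\vk>0$.

We claim that each non-empty open set $\cV'\subset\cV$ contains non-empty open sets $\mathcal A$ and $\mathcal B$ with $\sup_{\mathcal A}\vk<\inf_{\mathcal B}\vk$. Choose $s>1$ so close to $1$ that the open
set $\cV''=\cV'\cap s^{-2}\cV'$ is non-empty, and let $\vk_0=\inf_{\cV''}\vk>0$. Put
$$
\mathcal A=\{u\in\cV'':\vk(u)<s\vk_0\}\,,\qquad\mathcal B=s^2\cV''\,.
$$
By Proposition~\ref{kappa}, the set $\mathcal A$ is open and $\vk\ge s^2\vk_0$ on $\mathcal B$. This proves the claim.

Apply the claim again inside $\mathcal B$, and so on. We get infinitely many non-empty open sets $\mathcal A_a\subset\cV$, which we index by $\Z$, such that the sets $\vk(\mathcal A_a)$ lie in pairwise disjoint
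intervals $I_a$. Let $\cU_a$ be the interior of $\vk^{-1}(I_a)$ in $\X$. It is $G$-invariant and meets $\cV$, so it meets $\cU\cap\{\cE=e\}$. Since $\Lambda_{e,h}$ is dense in $\{\cE=e\}$, the set
$\Gamma_a=\cU_a\cap\cU\cap\Lambda_{e,h}$ is non-empty. The last assertion holds because $\vk$ is conserved.
\end{proof}

A set which is open for $d_*$ is open for every finer topology, and a trajectory meets at most one of the sets $\Gamma_a$. This gives the following.

\begin{corollary}\label{cor}
Let $M$, $e$ and $h$ be as in Theorem~\ref{main}. There is an infinite family of mutually avoiding non-empty subsets of $\Lambda_{e,h}$ which are open in all the topologies $W^{1,p}$, $1\le p\le\infty$, and $C^l$,
$1\le l\le k$. Moreover, every trajectory of the Euler flow in $\Lambda_{e,h}$ is nowhere dense there for each weak metric.
\end{corollary}

Our last theorem shows that the sphere has to be excluded from any such result based on the transport of vorticity.

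\begin{theorem}\label{sphere}
Let $M$ be diffeomorphic to $\es^3$, with any Riemannian metric. Fix $e>0$ and $h\in\R$, and endow $\Lambda_{e,h}$ with a weak metric or with the $W^{1,1}$ topology. Then any two non-empty open subsets of
$\Lambda_{e,h}$ contain isovortical fields.
\end{theorem}

\begin{proof}
It suffices to consider $d_p$ with $6/5\le p<3/2$. Write the two sets as $\cU\cap\Lambda_{e,h}$ and $\cU'\cap\Lambda_{e,h}$, and let $\cV$ and $\cV'$ be given by Lemma~\ref{level}. Let $\Omega$ and $\Omega'$ be the
vorticity forms of smooth fields in $\cV$ and $\cV'$.

Apply Theorem~\ref{tubes} to both forms, with $\cO=M$, a small $\e$ and the same $\Phi$. It gives framed knots $L$ and $L'$. Take $J=L'$ in the first case and $J=L$ in the second. We obtain uniform tubes $\Theta$ and
$\Theta'$, close to $\Omega$ and $\Omega'$, whose cores are both isotopic to the framed knot $L\#L'$. So their embeddings $j$ and $j'$ are isotopic.

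Let their volumes be $v\le v'$. Restrict $j'$ to the concentric disc of area $v/v'$, and rescale this disc to $\D$. This defines a uniform tube of flux $\Phi$ and volume $v$. It equals $(v'/v)\Theta'$ outside a set of
measure less than $\e$, on which it vanishes. Since $\Omega'$ is bounded, the new tube is within $O(\e^{1/p})$ of $\Omega'$ in $L^p$. Hence we may assume that $v=v'$.

Now $j'\circ j^{-1}$ preserves volume, and it extends to a diffeomorphism $\psi$ of $M$ isotopic to the identity. Make both tubes smooth by using the same density $\rho$, close to $1$ in $L^p$ and supported in a smaller
closed disc $\D'$. The form $\psi^*\mu-\mu$ has integral zero and compact support in the connected open set $M\setminus j(\D'\times\es^1)$. By Moser's argument~\cite{Mo}, we can correct $\psi$ on this set to get $\phi\in G$.
It takes the first smooth tube to the second.

On the sphere a divergence-free field is determined by its vorticity. So, by~\eqref{hodge}, the open set $\cV\cap\phi^{-1}\cdot\cV'$ is non-empty if $\e$ is small. By Lemma~\ref{level} it contains a field of helicity $h$, and
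the orbit of this field meets both $\cU\cap\Lambda_{e,h}$ and $\cU'\cap\Lambda_{e,h}$.
\end{proof}

\begin{remark}
Theorem~\ref{sphere} concerns the group $G$, and does not assert that the Euler flow on $\es^3$ is topologically transitive. For the round metric, for example, the momenta of the Killing fields are further continuous integrals
of motion. We do not know whether the flow is non-mixing in $W^{1,p}$, $p<3/2$, for every metric on $\es^3$. By Theorem~\ref{sphere}, a proof would have to use more than Kelvin's theorem and the conservation of energy.
\end{remark}

\end{document}
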